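\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{exm}{Example}
\newtheorem*{dsa}{Dynamical assumption}
\newtheorem*{hsa}{Holomorphic assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nh}{\widehat{\N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Fln}{\mathscr{F}_n}
\newcommand{\Fli}{\mathscr{F}_\infty}
\newcommand{\Hb}{\operatorname{Hol}^{*}_b(\C)}
\newcommand{\dyn}{\chi_{\operatorname{dyn}}}
\newcommand{\wt}{\widetilde}
\newcommand{\cl}{\overline}

\title[Kernels of nonescaping-hyperbolic components]
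{A short proof of the kernel theorem for nonescaping-hyperbolic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that holomorphic families $\Fln$ of entire functions converge,
together with their singular sets, to a family $\Fli$. A theorem of
Mihaljevi\'c-Brandt says that a kernel of nonescaping-hyperbolic components
of the $\Fln$ either is such a component of $\Fli$ or meets none of them.
We give a short proof. Schottky's theorem bounds the singular orbits,
Vitali's theorem produces their limit cycles, and the maximum principle shows
that these cycles attract. No periodic point is continued along a path, and
no theorem on wandering or escaping Fatou components is needed.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Hb$ for the set of entire functions that are neither constant nor
affine and have a bounded set of singular values. Such a function is
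\emph{nonescaping-hyperbolic} when its postsingular set is compact and lies
in the Fatou set. In a family of functions, the parameters with this property
fall into connected components, and one may ask what becomes of these
components when the family is approximated by others.

The model case is the approximation of $\lambda e^z$ by
$\lambda(1+z/n)^n$, studied by Devaney, Goldberg and Hubbard
(see \cite{BDHRGH}). For the general case, Mihaljevi\'c-Brandt \cite{MB}
introduced a metric $\dyn$ in which convergence means locally uniform
convergence of the maps together with Hausdorff convergence of their singular
sets. Her main result \cite[Theorem 1.1]{MB} is the following. Here
$\Nh=\N\cup\{\infty\}$ is the one-point compactification of $\N$; the other
terms are defined in Sections \ref{sec_pre} and \ref{sec_main}.

\begin{Theorem}\label{thm_main}
Let $M$ be a complex manifold, and let
$\Fln=\{f_{n,\lambda}:\lambda\in M\}\subset\Hb$, $n\in\Nh$, be holomorphic
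families. Suppose that $(n,\lambda)\mapsto f_{n,\lambda}$ is
$\dyn$-continuous on $\Nh\times M$ and that, for finite $n$, the singular
values in $\Fln$ are holomorphically parametrized by $M$.

Let $\wt H$ be a kernel of a sequence of nonescaping-hyperbolic components
$H_n$ of $\Fln$. Then exactly one of the following holds.
\begin{itemize}
\item[$(i)$] No map $f_{\infty,\lambda}$ with $\lambda\in\wt H$ is
nonescaping-hyperbolic.
\item[$(ii)$] $\wt H$ is a nonescaping-hyperbolic component of $\Fli$.
\end{itemize}
\end{Theorem}

\begin{Remark}
According to \cite{MB}, the case of families over $\C$ with a fixed finite
number of singular values is due to Krauskopf and Kriete \cite{KK}, and the
proof in \cite{MB} follows their idea. We know of no other proof in the
general setting.

That proof first establishes a normality theorem for the limit family
\cite[Theorem 3.2]{MB}, by continuing two repelling periodic points over
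simply connected subdomains of $\wt H$ and then applying Montel's theorem
three times and Hurwitz's theorem once. It next distinguishes the possible
limit functions and continues an attracting point across the boundary of a
component \cite[Theorem 3.3]{MB}; that this continuation exists and stays
attracting is stated without further argument. Its preliminaries use theorems
that exclude escaping and wandering Fatou components.
\end{Remark}

From this earlier work we keep the idea of obtaining normality from two
repelling periodic points, but we use it once, on a small ball. The rest is
replaced by one observation. Vitali's theorem makes a singular orbit converge
to a cycle, for the approximating families and the limit family
simultaneously. For finite $n$ this cycle lies in the postsingular set, so
its multiplier has modulus at most $1$. This closed condition passes to the
limit, where the maximum principle makes it strict. For a single family, the
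combination of normality with the maximum principle for a multiplier is
standard; see for instance the start of the proof of
\cite[Theorem 1.1]{DF}.

The statement in \cite{MB} is printed with the word ``hyperbolic'', although
its proof treats nonescaping-hyperbolic maps, as above. The two notions
differ only for polynomials with an escaping critical value. We show
separately that the literal wording is also true.

\subsection*{Structure of the article}
Section \ref{sec_pre} contains the definitions, the classical results we
quote, and one lemma. Theorem \ref{thm_main} is proved in Section
\ref{sec_main}. Section \ref{sec_ex}, which is not needed for that proof,
treats escaping critical values. It also gives an example showing that the
companion statement on $J$-stability \cite[Theorem 1.2]{MB} needs additional
hypotheses.

\section{Preliminaries}\label{sec_pre}

Let $f\in\Hb$. Its \emph{singular set} $S(f)$ is the closure of the set of
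critical and finite asymptotic values. This set is compact and nonempty, and
$f$ is a covering over its complement. The \emph{postsingular set} $P(f)$ is
the closure in $\C$ of $\bigcup_{k\ge0}f^k(S(f))$. We write $\F(f)$ and
$\J(f)$ for the Fatou and Julia sets in $\C$, and $\A(f)$ for the set of
points whose orbits converge to an attracting cycle in $\C$.

We quote two classical facts from dynamics and two from function theory.
\begin{itemize}
\item[(C1)] The map $f$ has infinitely many repelling periodic points, and
they all lie in $\J(f)$ \cite[Theorems 3 and 4]{B}.
\item[(C2)] A periodic component of $\F(f)$ is contained in $\A(f)$, or is a
rotation domain with boundary in $P(f)$, or consists of points whose orbits
tend to $\infty$ or to a cycle in $\J(f)$ \cite[Theorems 6 and 7]{B}.
\item[(C3)] (Schottky) A family of holomorphic functions on a ball
$B\subset\C^d$ that omit $0$ and $1$ is locally bounded as soon as it is
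bounded at one point. (For $d>1$, move the point to the centre by an
automorphism and restrict to the discs through the centre.)
\item[(C4)] (Vitali) A locally bounded sequence of holomorphic functions on
$B$ that converges pointwise on a nonempty open subset converges locally
uniformly on $B$.
\end{itemize}

\subsection*{Kernels and dynamical approximation}
Let $H_n\subset M$, $n\in\N$, be domains that contain a \emph{marked point}
$o$. Their \emph{kernel} is the largest domain containing $o$ each of whose
compact subsets lies in $H_n$ for all large $n$.

The distance $\dyn(f,g)$ is the sum of a distance inducing locally uniform
convergence and the spherical Hausdorff distance between $S(f)$ and $S(g)$.

\subsection*{Nonescaping-hyperbolic maps}
Call a bounded open set $V\subset\C$ a \emph{trap} for $f$ if
$f(\cl V)\subset V$. Traps lie in $\F(f)$, because the iterates are bounded
on them. The next lemma is well known; compare \cite[Proposition 2.1]{BFR}
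and \cite[Proposition 2.2 and Theorem 2.6]{MB}. We include a direct proof.

\begin{Lemma}\label{lem_trap}
For $f\in\Hb$ the following are equivalent:
\begin{itemize}
\item[$(a)$] $f$ is nonescaping-hyperbolic;
\item[$(b)$] $S(f)\subset\A(f)$;
\item[$(c)$] $S(f)$ is contained in a trap.
\end{itemize}
The maps with these properties form a $\dyn$-open set.
\end{Lemma}

\begin{proof}
$(a)\Rightarrow(b)$. The orbit of $s\in S(f)$ accumulates at a point of
$P(f)\subset\F(f)$. It therefore visits the Fatou component of that point
twice, and this component is periodic. Its boundary is a nonempty subset of
$\J(f)$, so is not contained in $P(f)$. The orbit tends neither to $\infty$
nor to a cycle in $\J(f)$. Hence $s\in\A(f)$ by (C2).

$(b)\Rightarrow(c)$. Suitable small discs around the points of an attracting
cycle form a trap. If $f(z)$ lies in a trap, then adding a small disc around
$z$ gives another trap. So each point of $\A(f)$ lies in a trap. Now $S(f)$
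is compact, and a finite union of traps is a trap.

$(c)\Rightarrow(a)$. If $V\supset S(f)$ is a trap, then $P(f)$ lies in the
compact subset $S(f)\cup f(\cl V)$ of $V\subset\F(f)$.

Finally, the inclusions $S(f)\subset V$ and $f(\cl V)\subset V$ survive
$\dyn$-small changes of $f$.
\end{proof}

\section{Nonescaping-hyperbolic parameters in a kernel}\label{sec_main}

Written out, the hypotheses of Theorem \ref{thm_main} are as follows.

\begin{dsa}
The map $(n,\lambda)\mapsto f_{n,\lambda}$ from $\Nh\times M$ to
$(\Hb,\dyn)$ is continuous.
\end{dsa}

\begin{hsa}
For each $n\in\Nh$, the function $f_{n,\lambda}(z)$ is holomorphic in
$(\lambda,z)$. For $n\in\N$, $\lambda_0\in M$ and $s\in S(f_{n,\lambda_0})$,
there is a holomorphic $w:M\to\C$ with $w(\lambda_0)=s$ and
$w(\lambda)\in S(f_{n,\lambda})$ for all $\lambda$.
\end{hsa}

We abbreviate $f_{\infty,\lambda}$ to $f_\lambda$, and let $\Hy_n$ be the set
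of $\lambda$ for which $f_{n,\lambda}$ is nonescaping-hyperbolic. Thus $H_n$
is a component of $\Hy_n$, and $\wt H$ is the kernel of $(H_n)$ with marked
point $o$. By Lemma \ref{lem_trap}, the set
$\{(n,\lambda):\lambda\in\Hy_n\}$ is open in $\Nh\times M$. This already
gives one inclusion.

\begin{Proposition}\label{prop_easy}
If a component $H_\infty$ of $\Hy_\infty$ contains $o$, then
$H_\infty\subset\wt H$.
\end{Proposition}

\begin{proof}
Each compact subset of $H_\infty$ lies in a compact connected set
$L\subset H_\infty$ that contains $o$. By openness and compactness,
$L\subset\Hy_n$ for large $n$. Since $o\in H_n$, this means $L\subset H_n$.
The claim follows from the maximality of the kernel.
\end{proof}

The opposite inclusion comes from the next statement.

\begin{Theorem}\label{thm_closed}
The set $\Hy_\infty\cap\wt H$ is closed in $\wt H$.
\end{Theorem}

\begin{proof}
Let $\lambda_0\in\wt H\cap\cl{\Hy_\infty}$ and $s\in S(f_{\lambda_0})$. By
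Lemma \ref{lem_trap} it suffices to prove that $s\in\A(f_{\lambda_0})$. We
discard finitely many indices $n$ whenever convenient.

\smallskip
\emph{Step 1: the bound.}
By (C1), some iterate $f_{\lambda_0}^r$ has two repelling fixed points.
Surround them by small disjoint closed discs. By Rouch\'e's theorem, for
$(n,\lambda)$ near $(\infty,\lambda_0)$ the map $f^r_{n,\lambda}$ has exactly
one fixed point in each disc. These points $p_n(\lambda)$ and $q_n(\lambda)$
are repelling, and they are holomorphic in $\lambda$ by the implicit function
theorem. Fix a coordinate ball $B\Subset\wt H$ around $\lambda_0$ on which
they are defined. We may assume that $B\subset H_n$ for all finite $n$.

The two assumptions provide holomorphic functions $w_n$, $n\in\N$, with
$w_n(\lambda)\in S(f_{n,\lambda})$ and $w_n(\lambda_0)\to s$. Put
\[
 g_{n,k}(\lambda):=f^k_{n,\lambda}(w_n(\lambda)),
 \qquad \lambda\in B,\ k\ge0.
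\]
This point lies in $P(f_{n,\lambda})\subset\F(f_{n,\lambda})$, so
$(g_{n,k}-p_n)/(q_n-p_n)$ omits $0$ and $1$. Since $p_n$ and $q_n$ take their
values in two fixed disjoint closed discs, (C3) gives:
\begin{equation}\label{eq_bound}
\parbox{0.8\textwidth}{any collection of the functions $g_{n,k}$ that is
bounded at one point of $B$ is locally bounded on $B$.}
\end{equation}
This applies to the functions $w_n=g_{n,0}$. After passing to a subsequence,
they converge locally uniformly on $B$ to a function $w_\infty$. We have
$w_\infty(\lambda_0)=s$, and $w_\infty(\lambda)\in S(f_\lambda)$ by the
dynamical assumption. Define $g_{\infty,k}$ by the same formula as above, so
that $g_{n,k}\to g_{\infty,k}$ for each $k$.

\smallskip
\emph{Step 2: the cycle.}
Pick $\lambda_1\in B\cap\Hy_\infty$. Then
$w_\infty(\lambda_1)\in\A(f_{\lambda_1})$ by Lemma \ref{lem_trap}. Hence
there are a disc $D$, centred at an attracting periodic point, and a multiple
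$m$ of its period such that
\[
 f^m_{n,\lambda}(\cl D)\subset D
 \qquad\text{and}\qquad g_{n,m}(\lambda)\in D
\]
for $(n,\lambda)=(\infty,\lambda_1)$. By continuity, the same holds for all
large $n\in\Nh$ and all $\lambda$ in a neighbourhood $U\subset B$ of
$\lambda_1$. By the Schwarz lemma, $f^m_{n,\lambda}$ then has a unique fixed
point $a_n(\lambda)$ in $\cl D$, which is attracting and attracts all of $D$.
So, pointwise on $U$,
\begin{equation}\label{eq_lim}
 \lim_{k\to\infty}g_{n,km}=a_n\quad(n\le\infty),
 \qquad\qquad \lim_{n\to\infty}a_n=a_\infty,
\end{equation}
where the second limit follows from the uniqueness of the fixed point.

The functions $g_{n,km}$ with $k\ge1$ map $\lambda_1$ into $D$. By
\eqref{eq_bound} they form a locally bounded family on $B$, and their limits
obey the same bounds. By (C4), the functions $a_n$ extend holomorphically to
$B$, and both limits in \eqref{eq_lim} hold throughout $B$. In particular,
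$a_n(\lambda)$ is a fixed point of $f^m_{n,\lambda}$ for all $\lambda\in B$.

\smallskip
\emph{Step 3: the multiplier.}
Let $\rho_n(\lambda):=(f^m_{n,\lambda})'(a_n(\lambda))$. For finite $n$,
\eqref{eq_lim} shows that
$a_n(\lambda)\in P(f_{n,\lambda})\subset\F(f_{n,\lambda})$, so
$|\rho_n|\le1$ on $B$. Letting $n\to\infty$ gives $|\rho_\infty|\le1$ on $B$.
Since $|\rho_\infty(\lambda_1)|<1$, the maximum principle yields
$|\rho_\infty(\lambda_0)|<1$. Thus
$f^{km}_{\lambda_0}(s)=g_{\infty,km}(\lambda_0)$ converges to the attracting
periodic point $a_\infty(\lambda_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The alternatives exclude each other because $\wt H\ne\emptyset$. If $(i)$
fails, then $\Hy_\infty\cap\wt H$ is a nonempty, open and closed subset of
the connected set $\wt H$. So $\wt H$ lies in a component $H_\infty$ of
$\Hy_\infty$, and $\wt H=H_\infty$ by Proposition \ref{prop_easy}.
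\end{proof}

\section{Escaping critical values and an example}\label{sec_ex}

\subsection*{Hyperbolic maps}
In the terminology of \cite{MB}, a map $f\in\Hb$ is \emph{hyperbolic} if
$P(f)\subset\F(f)$, whether or not $P(f)$ is bounded. Let $I(f)$ be the set
of points whose orbits tend to $\infty$.

\begin{Theorem}\label{thm_wide}
Theorem \ref{thm_main} remains true if ``nonescaping-hyperbolic'' is replaced
throughout by ``hyperbolic''.
\end{Theorem}

\begin{proof}
If $f$ is hyperbolic, the argument for $(a)\Rightarrow(b)$ in Lemma
\ref{lem_trap} applies to every $s\in S(f)\setminus I(f)$. For transcendental
$f\in\Hb$ we have $I(f)\subset\J(f)$ \cite[Theorem 1]{EL}, while a polynomial
has $I(f)\subset\F(f)$ and finitely many singular values. So $f$ is
hyperbolic if and only if $S(f)\subset\A(f)$, or $f$ is a polynomial and
$S(f)\subset\A(f)\cup I(f)$. It remains to check openness and the analogue of
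Theorem \ref{thm_closed}, since Section \ref{sec_main} deduces everything
else from these two facts.

\smallskip
\emph{Openness.} By Lemma \ref{lem_trap}, we need only consider a hyperbolic
polynomial $f$, say of degree $d$. Choose $R$ such that $S(f)\subset\{|z|<R\}$
and $|f(z)|>2|z|$ for $|z|\ge R$. If $g$ is $\dyn$-close to $f$, then
$S(g)\subset\{|z|<R\}$, the map $g$ has $d$ zeros in this disc, and $|g|>2R$
on its boundary. The radial deformation retraction of $\C$ onto
$\{|w|\le R\}$ lifts under $g$ to a deformation retraction of $\C$ onto
$g^{-1}(\{|w|\le R\})$. The latter set is therefore connected, and so lies in
$\{|z|<R\}$. Hence $g$ is a polynomial of degree $d$, and the maximum
principle for $z/g(z)$ gives $|g(z)|>2|z|$ for $|z|\ge R$.

Each singular value of $g$ is close to one of $f$. So it either has an iterate
in $\{|z|>R\}$ and escapes, or lies in a trap for $f$ that is also a trap for
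$g$. Thus $g$ is hyperbolic.

\smallskip
\emph{Closedness.} The proof of Theorem \ref{thm_closed} used the components
$H_n$ only through the inclusion $P(f_{n,\lambda})\subset\F(f_{n,\lambda})$.
Carry out Step 1, and let $\lambda_1\in B$ be a hyperbolic parameter of
$\Fli$. If $w_\infty(\lambda_1)\in\A(f_{\lambda_1})$, then Steps 2 and 3 give
$s\in\A(f_{\lambda_0})$.

Otherwise $f_{\lambda_1}$ is a polynomial and $w_\infty(\lambda_1)$ escapes.
We have just seen that $f_\lambda$ is a polynomial of the same degree for
$\lambda$ near $\lambda_1$. The identity theorem, applied to the Taylor
coefficients, shows that $f_{\lambda_0}$ is a polynomial. If $s$ did not
escape, then $|g_{\infty,k}(\lambda_0)|<C$ for some $C$ and all $k$. Applying
\eqref{eq_bound} to those $g_{n,k}$ with $|g_{n,k}(\lambda_0)|<C$ and letting
$n\to\infty$, we would find that $(g_{\infty,k}(\lambda_1))_k$ is bounded, a
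contradiction. So $s\in I(f_{\lambda_0})$. As $s$ was arbitrary,
$f_{\lambda_0}$ is hyperbolic.
\end{proof}

\subsection*{Julia sets need not move holomorphically}
It is tempting to derive Theorem \ref{thm_main} from a holomorphic motion of
Julia sets. Such a motion exists near a hyperbolic transcendental map in a
family parametrized by quasiconformal equivalences \cite{RS}. Under the
present assumptions it can fail to exist, as the familiar degeneration of
cosine maps to an exponential map shows.

\begin{exm}
For $\lambda\in M=\D$ and all $n\in\Nh$, let
\[
 f_{n,\lambda}(z)=f_\lambda(z)=\tfrac1{10}\,(e^z+\lambda^2e^{-z}).
\]
Then $S(f_\lambda)=\{\pm\lambda/5\}$ for every $\lambda$, so both assumptions
hold. The strip $\{|\operatorname{Re}z|\le1\}$ is mapped into $\D$. Hence $\D$
is a trap containing $S(f_\lambda)$, we have $\wt H=\D$, and no
$\J(f_\lambda)$ meets the imaginary axis.

The map $f_0$ sends the left half-plane into $\D$, so $\J(f_0)$ lies in the
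right half-plane. For $\lambda\neq0$, the map $f_\lambda$, and with it
$\J(f_\lambda)$, is invariant under $z\mapsto2\log\lambda-z$. So
$\J(f_\lambda)$ meets the left half-plane. A continuous motion in $\C$
carrying $\J(f_0)$ onto the sets $\J(f_\lambda)$ would thus have to cross the
imaginary axis, which is impossible.

Therefore $f_0$ is not $J$-stable, although $0\in\wt H$. This contradicts
Theorem 1.2 of \cite{MB} as stated in the arXiv version, and it is the reason
why Step 1 above follows repelling points only locally.
\end{exm}

\end{document}
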